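# An exact period-three vortex lattice of hardcore bosons on the two-leg Haldane ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that bosons on the two-leg Haldane ladder have a vortex-lattice phase at every strength of the onsite repulsion, including the hardcore limit. Its period is three hexagons, whereas the lattice previously found numerically in this model has period two. At $J_H\approx0.5709J$ and $\phi_H\approx0.8185\pi$ the lowest band is exactly flat, and we find all ground states at filling $1/12$ in closed form. For hardcore bosons, or any finite occupation cutoff, we show that the vortex lattice is gapped and incompressible and persists in an open region of the phase diagram.

## I. Introduction

Ultracold atoms in artificial gauge fields give access both to the Haldane model [1,2] and to the chiral currents of ladder geometries [3]. Among the interaction effects expected in ladders are vortex lattices, in which the current pattern spontaneously enlarges the unit cell [4].

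We consider the hexagonal ladder of Greschner and Heidrich-Meisner [5]. Cell $m$ of a ring of $L$ cells contains a rung, $a_m=(c_{A_1,m},c_{A_2,m})^T$, and two edge sites, $b_m=(c_{B_1,m},c_{B_2,m})^T$, between rungs $m$ and $m+1$. The Hamiltonian is

$$
H=-\sum_m\Big[J_\perp a_m^\dagger\sigma_xa_m+\big(a_m^\dagger t\,a_{m+1}+a_m^\dagger Mb_m+a_{m+1}^\dagger M^*b_m+{\rm H.c.}\big)\Big]+\frac U2\sum_x c_x^{\dagger2}c_x^2 ,\tag{1}
$$

$$
t=J_He^{i\phi_H\sigma_z},\qquad M=\begin{pmatrix}J&J_He^{-i\phi_H}\\ J_He^{i\phi_H}&J\end{pmatrix}.
$$

The star denotes entrywise conjugation, and the filling is $\rho=N/4L$. As in Ref. [5], we take $J_\perp=J$, and we set $J=1$. The opposite overall sign of the hopping, as printed in Ref. [5], is equivalent to (1) with $\phi_H$ shifted by $\pi$. With our sign, the band minimum at $\phi_H=\pi$ jumps to the zone boundary at $J_H=1/\sqrt2$, in line with the value $0.69$ reported there at $0.95\pi$.

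On square ladders, simulations find vortex lattices of periods two, three and four for soft-core bosons [6], but none for hardcore bosons [7]. The main result of Ref. [5] is numerical evidence that a period-two lattice, VL$_{1/2}$, survives the hardcore limit in model (1). Hardcore vortex lattices have since been found numerically on the triangular ladder [8]. A period-two lattice has also been obtained from the Majumdar–Ghosh point of an effective spin model for a flux ladder [9].

Here we establish a vortex-lattice phase of model (1) itself, without numerics or an effective model. It has period three, and we call it VL$_{1/3}$. The *flat-band point* is defined by Eqs. (2) and (3) below. We write $-E$ for the band energy there and $H_0=H+EN$.

**Theorem 1.** *At the flat-band point, let $0<U\le\infty$ and let $L\ge9$ be a multiple of three. The ground space at $\rho=1/12$ is spanned by three product states $\Omega_0,\Omega_1,\Omega_2$, which are translates of one another. Their rung currents repeat the pattern $(j,-j,0)$, with $j\approx0.279J$ independent of $U$.*

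**Theorem 2.** *Fix $U>0$ and an occupation cutoff $n_{\max}\ge1$, where $n_{\max}=1$ describes hardcore bosons. Let $V$ be a translation-invariant, number-conserving perturbation of finite range, with local terms of norm at most one. There are $\mu_0,\lambda_0,\gamma>0$, depending on $V$ only through its range, such that for $|\lambda|\le\lambda_0$, $\mu\in[\mu_0/2,\mu_0]$ and all large $L\in3\mathbb N$ the operator $H_0+\lambda V-\mu N$ has these properties:*

1. *Its three lowest levels are split by $O(L^{-5})$ and lie at least $\gamma$ below all others.*
2. *These levels have exactly $N=L/3$ particles.*
3. *They span three states related by translation, with rung currents $(j,-j,0)+O(\lambda)$. Every state in this space has long-range rung-current order at wave number $2\pi/3$.*

In particular, VL$_{1/3}$ occupies an open set of parameters $(J_H,\phi_H,J_\perp)$.

Crystals of localized flat-band states are a familiar source of exact ground states [10–12], also in the presence of flux [13], and Theorem 1 uses that idea. Theorem 2 follows the stability strategy of Refs. [14,15]. Those theorems do not apply directly, because $H_0$ has exponentially many zero-energy states and the crystal is selected only by the chemical potential. Our new ingredients are the flat band of model (1) and an operator inequality, Eq. (17), which overcomes this obstacle.

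Section II derives the flat band, and Sec. III the exact ground states. Section IV proves the gap, Sec. V proves its stability, and Sec. VI summarizes.

## II. Single-particle spectrum

### A. The flat-band point

Let $u\in(3.09,3.10)$ solve

$$
(u^3+3u^2+u+10)^2=u(u+1)(u^2+u+4)(2u^2+5).\tag{2}
$$

The difference of the two sides changes sign on this interval, so such a root exists. Define

$$
E=\frac{u(u^2+u+4)}{2u^2+5},\quad g=u-E,\quad J_H^2=\frac{E^2}2-1-g,\quad\cos\phi_H=-\frac g{2J_H}.\tag{3}
$$

Equation (2) and the definition of $E$ are equivalent to

$$
(2+g)^2=E(1+u),\qquad(2E-1-u)u^2=4u-5E .
$$

The first relation gives $J_H^2-g^2/4=E(2E-1-u)/4$. This is positive because $2.12<E<2.16$. Hence $\phi_H$ is real, and we choose $\sin\phi_H>0$. The same bounds give $J_H<1$ and $0<E/2-g<g$.

Now consider the number $EJ_He^{i\phi_H}+1+J_H^2e^{-2i\phi_H}$. By the first relation, its real part is $E/2-g$. Its imaginary part is $uJ_H\sin\phi_H$, whose square equals $g^2-(E/2-g)^2$ by the second relation. The number is therefore $ge^{i\theta}$ with $0<\theta<\pi/2$. Multiplying out the matrices gives

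$$
\begin{aligned}
M^2+M^{*2}&=E^2-2g-2g\sigma_x,\\
Et+MM^*&=g\,(e^{i\theta\sigma_z}-\sigma_x),\\
2g(1+\cos\theta)&=E .
\end{aligned}\tag{4}
$$

The approximate values are $E=2.1387$, $g=0.9612$, $J_H=0.5709$, $\phi_H=0.8185\pi$ and $\theta=83.5^\circ$.

### B. A sum of squares

Introduce the annihilation operators

$$
\begin{aligned}
\beta_m&=b_m-(Ma_m+M^*a_{m+1})/E,\\
\ell_m&=e^{-i\theta/2}(c_{A_1,m}+c_{A_2,m+1})-e^{i\theta/2}(c_{A_2,m}+c_{A_1,m+1}).
\end{aligned}
$$

Then

$$
H_0=\sum_m\Big[E\,\beta_m^\dagger\beta_m+\frac gE\,\ell_m^\dagger\ell_m\Big]+\frac U2\sum_xc_x^{\dagger2}c_x^2\ \ge0.\tag{5}
$$

To verify this, note that the $\beta$ terms reproduce every term containing $b_m$, and that

$$
\sum_m\ell_m^\dagger\ell_m=\sum_m\Big[2a_m^\dagger(1-\cos\theta\,\sigma_x)a_m-\big(a_m^\dagger(e^{i\theta\sigma_z}-\sigma_x)a_{m+1}+{\rm H.c.}\big)\Big].
$$

By (4), the remaining terms sum to $E-\sigma_x$ on each rung and to $-t$ between neighboring rungs. Since (5) is normal ordered, it also holds with an occupation cutoff.

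### C. Localized vortices

Let $v=(e^{-i\theta/2},e^{i\theta/2})^T$. Define $z_m^\dagger=\sum_xw_m(x)c_x^\dagger$ by the following amplitudes, all others being zero.

| sites | $b_{m-1}$ | $a_m$ | $b_m$ | $a_{m+1}$ | $b_{m+1}$ |
|---|---|---|---|---|---|
| $w_m$ | $M^*v/E$ | $v$ | $(Mv-M^*v^*)/E$ | $-v^*$ | $-Mv^*/E$ |
| normalized density per site | 0.019 | 0.141 | 0.182 | 0.141 | 0.019 |

Substitution shows that $z_m^\dagger$ commutes with all $\beta_n$ and $\ell_n$. The squared norm of $w_m$ is $\mathcal N\approx7.116$. The central amplitude is a positive multiple of $(-i,i)^T$, so the phase winds by $2\pi$ around hexagon $m$. Each $w_m$ is thus a unit vortex confined to the cells $m-1,m,m+1$.

The operators

$$
d_m=\frac{i}{2\sin\theta}\big(e^{-i\theta/2}c_{A_1,m}-e^{i\theta/2}c_{A_2,m}\big)
$$

satisfy $[d_m,z_n^\dagger]=\delta_{mn}$. Since $\sin\theta\ne0$, one can solve for $a_m$ in terms of $d_m$, $d_{m-1}$ and $\ell_{m-1}$, and then for $b_m$. For $x$ in cell $m$ this gives

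$$
c_x=\sum_{n=m-1}^{m+1}w_n(x)\,d_n+(\text{a combination of }\beta_m,\ell_{m-1},\ell_m).\tag{6}
$$

The $d$, $\ell$ and $\beta$ therefore form a basis of annihilation operators. By (5), the lowest band is flat at energy $-E$, nondegenerate at every momentum, and spanned by the $w_m$.

## III. Exact ground states

### A. Zero-energy states

We use dual operators to identify the kernel, as is customary for flat bands [16]. For an interval $Y$ of cells, let $H_Y$ be the sum of the terms of (5) supported in $Y$. Let $N_Y$ count the particles in $Y$.

**Lemma 1.** *Suppose $H_Y\psi=0$ and $\psi$ has more than ten particles in $Y$. Then*

$$
d_md_n\psi=0\qquad\text{for all }m,n\in Y\text{ with }|m-n|\le2.\tag{7}
$$

*If $Y$ is the whole ring, three particles suffice.*

*Proof.* The state is annihilated by all $\beta$, $\ell$ and $c_x^2$ in $Y$. Inserting (6) for the two sites of rung $m$ gives

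$$
\big(e^{\mp i\theta}d_m^2+e^{\pm i\theta}d_{m-1}^2-2d_md_{m-1}\big)\psi=0 .
$$

Hence $\chi=d_m^2\psi$ is independent of $m$, and $d_md_{m-1}\psi=\cos\theta\,\chi$. Applying one more $d$ yields

$$
d_{m-1}\chi=\cos\theta\,d_m\chi,\qquad d_m\chi=\cos\theta\,d_{m-1}\chi .
$$

Since $\cos^2\theta<1$, every $d_m$ annihilates $\chi$, as do the $\beta$ and $\ell$.

On the ring, $\chi$ is then a multiple of the vacuum, so it vanishes for $N\ge3$. On an interval, $\chi$ has particles only in the two end cells, at most one per site. It therefore vanishes for $N_Y>10$.

For an edge site $x$ of cell $m$, the condition $c_x^2\psi=0$ now reads $w_{m-1}(x)w_{m+1}(x)\,d_{m-1}d_{m+1}\psi=0$. Both amplitudes have modulus at least $(1-J_H)/E>0$, which completes (7). ∎

### B. The vortex lattice

A zero-energy state on the ring is a polynomial in the $z_m^\dagger$ acting on the vacuum, and $d_m$ acts as the derivative with respect to $z_m^\dagger$. For $N\ge3$, Lemma 1 leaves only monomials whose indices are at mutual distance at least three. Conversely, such vortices have disjoint supports, so each such monomial has zero energy for every $U$.

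At $N=L/3$ exactly three monomials remain:

$$
\Omega_i=\prod_{m\equiv i\ ({\rm mod}\ 3)}\frac{z_m^\dagger}{\sqrt{\mathcal N}}\,|0\rangle .\tag{8}
$$

The rung current is $\mathcal J_m=a_m^\dagger\sigma_ya_m$, and $v^\dagger\sigma_yv=2\sin\theta$. In $\Omega_i$, the rungs $m\equiv i,\,i+1,\,i+2$ therefore carry

$$
(j,-j,0),\qquad j=\frac{2\sin\theta}{\mathcal N}\approx0.279 .
$$

Their particle numbers are $(2/\mathcal N,2/\mathcal N,0)$, so the state also has density-wave order. This proves Theorem 1.

### C. Relation to the period-two lattice

Suppose that the repulsion acts only on the rung sites and the edge sites are unconstrained. The proof of Lemma 1 then gives (7) for $|m-n|\le1$. At $\rho=1/8$ the ground space is spanned by $\Psi=\prod_{m\,{\rm even}}z_m^\dagger|0\rangle$ and its translate.

The rung currents alternate in sign, with magnitude $2\sin\theta\,\|d_0\Psi\|^2/\|\Psi\|^2$. This is at least $2\sin\theta/3\mathcal N$, because $\Psi=z_0^\dagger d_0\Psi$ and $d_0\Psi$ has at most two particles on the support of $w_0$. This variant of the model thus has an exact lattice with the current pattern of VL$_{1/2}$.

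## IV. Gap and incompressibility

We now fix $U$ and $n_{\max}$, so that all local operators are bounded. The constants $c,C>0$ never depend on $L$, and $T$ is the translation by one cell.

### A. Diagnostic tools

Let $P$ project onto the span of the $\Omega_i$. For an interval $X$, let $P_X^i$ project onto the support of the reduced state of $\Omega_i$ on $X$. Let $P_X$ project onto the sum of these three supports. Intervals longer than $3L/4$ are replaced by the ring, with $P_X=P$. These projectors conserve the particle number and decrease as $X$ grows. They have three further properties.

**(P1)** For $i\ne i'$, $\|P_X^iP_X^{i'}\|\le Ce^{-c|X|}$.

Indeed, the rungs $m\equiv i+2$ are empty in $\Omega_i$. In $\Omega_{i'}$ they are occupied independently, each with probability $2/\mathcal N$. Inserting the projector onto "all these rungs are empty" gives the bound. It follows that $P_X$ is exponentially close to $\sum_iP_X^i$. Also, $|\langle\Omega_i,O\Omega_{i'}\rangle|\le Ce^{-c|X|}\|O\|$ if $O$ acts outside $X$.

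**(P2)** For a fixed large $R$, define the defect number

$$
D=\sum_m\big(1-P_{[m,m+R]}\big),
$$

and let $D_X$ contain the terms supported in $X$. Then $1-P_X\le CD_X$ for $|X|>R$, and $1-P\le CD$.

To see this, note that the product form (8) gives $P_X^iP_{X'}^i=P^i_{X\cup X'}$ for overlaps of at least three cells. Together with (P1),

$$
\|P_XP_{X'}-P_{X\cup X'}\|\le Ce^{-c|X\cap X'|}.
$$

The martingale criterion [17] gives a length-independent gap on intervals once this norm is below a constant times $R^{-1/2}$ at overlap $R$. Covering the ring by two arcs that overlap at both ends gives the bound for $P$.

**(P3)** If $|X|>R$ and $O$ is supported at least three cells from the ends of $X$, then $\|OP_X\|\le C\max_i\|O\Omega_i\|$.

This follows from $\|OP_X^i\|=\|O\Omega_i\|$ and $P_X\le2\sum_iP_X^i$.

The next lemma is a version of the relative bound of Refs. [14,15]. Here $X_s$ denotes $X$ enlarged by $s$ cells at each end.

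**Lemma 2.** *Let $|X|>R$ and $W=W^\dagger$. Suppose $\|W\|\le\eta$ and $\|WP_{X_s}\|\le\eta s^{-6}$ for $1\le s\le L$. Then*

$$
\pm\sum_mT^mWT^{-m}\le C\eta\,\big(|X|\,D+L^{-5}\big).
$$

*Proof.* Replacing $W$ by $(1-P)W(1-P)$ changes the sum by at most $2\eta L^{-5}$. Decompose $1-P$ into the orthogonal projectors $\Pi_0=1-P_X$ and $\Pi_s=P_{X_{s-1}}-P_{X_s}$. The hypothesis gives

$$
\|\Pi_sW\Pi_{s'}\|\le C\eta(1+s)^{-3}(1+s')^{-3}.
$$

By the Cauchy–Schwarz inequality,

$$
\pm(1-P)W(1-P)\le C\eta\sum_s(1+s)^{-3}(1-P_{X_s}).
$$

By (P2), the translates of $1-P_{X_s}$ sum to at most $C(|X|+2s)D$. Summing over $s$ proves the claim. ∎

We call an operator *quasi-local* if it lies within $\epsilon_r$ in norm of an operator supported within distance $r$ of a given cell. Here and below, $\epsilon_r$ denotes positive quantities that decay faster than any power of $r$, uniformly in $L$.

We also use the spectral filter [18]. Let a finite-range Hamiltonian $K$ have low-lying levels separated from the rest by a gap. There is a real, even, rapidly decaying function $f$, with $\int f=1$ and Fourier transform supported within that gap. The operator

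$$
F(O)=\int dt\,f(t)\,e^{itK}Oe^{-itK}
$$

commutes with the projector onto the low-lying levels, and it is quasi-local for local $O$.

### B. Counting vacancies

Let $\psi\in\ker H_Y$ have a definite $N_Y>10$. Consider $\nu_m=z_m^\dagger d_m$ for $m$ at least three cells from the ends of $Y$. These operators are not Hermitian, but they commute, and by (7) they have only the eigenvalues $0$ and $1$ on $\psi$. Decomposing into joint eigenvectors gives

$$
\psi=\sum_{\mathcal C}\psi_{\mathcal C},\qquad\psi_{\mathcal C}=\prod_{m\in\mathcal C}z_m^\dagger\,\varphi_{\mathcal C}.\tag{9}
$$

The elements of each set $\mathcal C$ are at mutual distance at least three. By (6), $\varphi_{\mathcal C}$ is empty in $Y$ except for four cells at each end.

Each $\psi_{\mathcal C}$ again lies in $\ker H_Y$. Indeed, the $\nu_m$ commute with $\beta$, $\ell$ and the $c_x$ of the end cells. For all other sites, $c_x^2\psi_{\mathcal C}=0$ follows from (6) and (7), which holds for each component separately. In particular, the components respect the cutoff, so we may use truncated creation operators in $\nu_m$ from now on.

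The operator $h_m=1-\nu_{m-1}-\nu_m-\nu_{m+1}$ equals one on $\psi_{\mathcal C}$ if no vortex covers cell $m$, and zero otherwise. We call an uncovered cell a *vacancy*. Two facts follow from (9):

- Away from the ends, $\psi_{\mathcal C}$ has at most $|Y|-3N_Y+C$ vacancies.
- If an interval $X$ away from the ends contains no vacancy, then $P_X\psi_{\mathcal C}=\psi_{\mathcal C}$.

For such an $X$ lying away from the ends, with or without vacancies, split $D_X$ into $R+1$ sums over disjoint windows. Each sum consists of commuting projectors. If every $\psi_{\mathcal C}$ has at most $k$ vacancies, all of them lie in the spectral subspace where that sum is at most $k$, and hence so does $\psi$. Each sum also annihilates the range of $P_X$. Therefore

$$
\langle\psi,D_X\psi\rangle\le(R+1)\big(|Y|-3N_Y+C\big)\,\langle\psi,(1-P_X)\psi\rangle .\tag{10}
$$

For $N_Y\le10$, Eq. (10) holds trivially.

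### C. The charge of an interval

Vacancies lower the particle number, but the number in an interval also fluctuates at its ends. We remove these fluctuations by dressing the charge, as in Ref. [19].

Let $n_m$ be the particle number of cell $m$, let $\bar n_m=(n_{m-1}+n_m+n_{m+1})/3$, and let $F$ be the filter of $D$. Define

$$
Q=\sum_{m=0}^{n-1}\Big[\tfrac13-F(\bar n_m)\Big].
$$

Since $D$ conserves $N$, and $\langle\bar n_m\rangle=1/3$ in each $\Omega_i$, property (P1) gives

$$
\sum_mT^mQT^{-m}=n\Big(\frac L3-N\Big),\qquad\|Q\Omega_i\|\le Cne^{-cL}.\tag{11}
$$

The commutator $i[D,\bar n_m]$ is the lattice divergence of a local current. Integrating it in time against $f$ gives $\bar n_m-F(\bar n_m)=B_m-B_{m+1}$, where $B_m=T^mB_0T^{-m}$ is Hermitian, quasi-local and number conserving. Truncating $B_0$ and $B_n$ at a radius $r$, by a normalized partial trace, defines

$$
\tilde Q=\frac n3-\sum_{m=0}^{n-1}\bar n_m+B_0^{(r)}-B_n^{(r)},\qquad\|Q-\tilde Q\|\le\epsilon_r .
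$$

We take $R\ll r\ll n\ll L$ and set

$$
X=[-2r,n+2r],\quad Y=[-3r,n+3r],\quad Z_m=[m-2r,m+2r],\quad Z_m^+=[m-3r,m+3r].
$$

The quantities $\epsilon_r$ and the $r$-dependent constants $C_r$ below do not depend on $n$.

We first compare $\tilde Q$ with the vacancy number. Put $O_{m,m'}=\sum_{x\in{\rm cell}\ m}w_{m'}(x)c_x^\dagger d_{m'}$, which vanishes for $|m-m'|>1$. Then $\nu_{m'}=\sum_mO_{m,m'}$. By (6), $n_m=\sum_{m'}O_{m,m'}$ on $\ker H_Y$, away from the ends. Thus $\nu_m-n_m$ acts there as the divergence of $O_{m-1,m}-O_{m,m-1}$, and

$$
\tilde Q-\frac13\sum_{m=0}^{n-1}h_m=\Gamma_0-\Gamma_n\qquad\text{on }\ker H_Y.\tag{12}
$$

Here $\Gamma_m=T^m\Gamma_0T^{-m}$ is supported within distance $r$ of $m$ and does not depend on $n$.

The crystals have no vacancies, so (11) and (12) give $\|(\Gamma_0-\Gamma_n)\Omega_i\|\le\epsilon_r$. The two operators act on different factors of the product state $\Omega_i$. Each therefore multiplies $\Omega_i$ by its expectation value, up to $\epsilon_r$, and the two values agree up to $\epsilon_r$. Using three consecutive values of $n$ shows that this value is also independent of $i$, up to $\epsilon_r$. After subtracting it from $\Gamma_m$, property (P3) gives

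$$
\|\Gamma_mP_{Z_m}\|\le\epsilon_r .\tag{13}
$$

**Lemma 3.** *Let $\Delta=2-P_{Z_0^+}-P_{Z_n^+}$. Every normalized $\psi\in\ker H_Y$ satisfies*

$$
\langle\tilde Q\rangle+C_r\langle\Delta\rangle\ge\frac cr\langle D_X\rangle-\epsilon_r .\tag{14}
$$

*Proof.* All these operators conserve $N_Y$, so we fix it and put $\kappa=n/3-N_Y$. In this sector, for suitable constants $C_1$ and $C_2$,

$$
\|\tilde Q-\kappa\|\le C_2r,\qquad\langle D_X\rangle\le C_1(\kappa+C_2r)\langle1-P_X\rangle ,\tag{15}
$$

where the second bound is (10). If $\kappa\ge3C_2r$, then

$$
\langle\tilde Q\rangle\ge\tfrac12(\kappa+C_2r)\ge\frac{\langle D_X\rangle}{2C_1},
$$

and (14) holds. Since $n\gg r$, this case includes $N_Y\le10$.

Otherwise the decomposition (9) applies. There are $O(r)$ vacancies, and $\|\tilde Q\|\le Cr$ in the sector. Let $S_m=\prod_{m'\in Z_m}(1-h_{m'})$, and write $\psi=\psi_1+\psi_2$ with $\psi_1=S_0S_n\psi$.

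The operator $S_m$ is supported in $Z_m^+$, has norm at most $C_r$, and leaves each $\Omega_i$ unchanged. Hence $(1-S_m)P_{Z_m^+}=0$, and

$$
\|\psi_2\|^2\le C_r\langle\Delta\rangle .\tag{16}
$$

The state $\psi_1$ consists of the components of (9) with no vacancy in $Z_0\cup Z_n$. Group them as $\psi_1=\sum_k\psi^{(k)}$ by the number $k$ of vacancies in $[0,n)$. Each $\psi^{(k)}$ is fixed by $P_{Z_0}$ and $P_{Z_n}$, so (12) and (13) give

$$
\|(\tilde Q-k/3)\psi^{(k)}\|\le\epsilon_r\|\psi^{(k)}\| .
$$

Because $\tilde Q$ is Hermitian, the normalized $\psi^{(k)}$ have mutual overlaps at most $\epsilon_r$. There are only $O(r)$ of them, so

$$
\langle\psi_1,\tilde Q\psi_1\rangle\ge\frac13\sum_{k\ge1}\|\psi^{(k)}\|^2-\epsilon_r\|\psi_1\|^2\ge\frac16\|(1-P_X)\psi_1\|^2-\epsilon_r\|\psi_1\|^2 .
$$

The last step uses $P_X\psi^{(0)}=\psi^{(0)}$.

The operator $\tilde Q-\frac16(1-P_X)+\epsilon_r$ thus has a nonnegative expectation value in $\psi_1$, and its norm in the sector is $O(r)$. Its expectation value in $\psi$ is therefore at least

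$$
-Cr\big(\|\psi_2\|+\|\psi_2\|^2\big)\ge-e^{-r}-C_r\|\psi_2\|^2 .
$$

Combining this with (16) and the second bound in (15) proves (14). ∎

### D. The gap

Let $Q'=(1-P_Y)\tilde Q(1-P_Y)$. The range of $P_Y$ lies in $\ker H_Y$ and is annihilated by $\Delta$ and $D_X$. We may therefore apply (14) to $(1-P_Y)\psi$. After doubling $\epsilon_r$, this shows that

$$
\Lambda=Q'+C_r\Delta-\frac crD_X+\epsilon_r(1-P_Y)
$$

is strictly positive on $(1-P_Y)\ker H_Y$. It annihilates the range of $P_Y$.

Since $\Lambda$ acts on the finitely many sites of $Y$, there is a constant $A$ with

$$
\Lambda+AH_Y\ge0 .
$$

This constant depends only on a bound for $\|\Lambda\|$, on $\epsilon_r$, and on the lowest nonzero eigenvalue of $H_Y$. It is therefore independent of $L$.

By (11), (P3) and the quasi-locality of $B_m$, the operator $Q-Q'$ satisfies Lemma 2 on $Y$ with $\eta=\epsilon_r$. We now sum $\Lambda+AH_Y\ge0$ over all translates and use (11), (P2) and $|Y|\le2n$. This gives

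$$
n\Big(\frac L3-N\Big)+2nA\,H_0\ge\Big[\frac{cn}r-n\epsilon_r-C_r\Big]D-O(L^{-5}).
$$

First choose $r$ so that $\epsilon_r\le c/3r$. Then choose $n$ so that $C_r\le cn/3r$. The bracket is now positive.

Put $\mu_0=1/2A$ and $K=H_0+\mu(L/3-N)$. Since $H_0\ge0$, we obtain $K\ge\mu\,[cD-O(L^{-5})]$ for $0<\mu\le\mu_0$. Both $K$ and $D$ annihilate the crystals, and $D\ge(1-P)/C$. For large $L$ the error term can therefore be absorbed:

$$
H_0+\mu\Big(\frac L3-N\Big)\ \ge\ c\mu D\ \ge\ c'\mu\,(1-P),\qquad0<\mu\le\mu_0 .\tag{17}
$$

This proves the gap and the density plateau at the flat-band point.

## V. Stability as a function of $J_H$ and $\phi_H$

Fix $\mu\in[\mu_0/2,\mu_0]$. Let $\gamma_0>0$ be the uniform lower bound on the gap of $K$ given by (17), and put $K(\lambda)=K+\lambda V$.

We use the spectral flow in the following form [18], which is also the first step of Refs. [14,15]. Suppose that the three lowest levels remain at least $\gamma_0/2$ below the others for all couplings between $0$ and $\lambda$. Then a translation-invariant unitary $\mathcal U$ maps the range of $P$ onto their span, and

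$$
\mathcal U^\dagger K(\lambda)\,\mathcal U=K+\sum_mT^mWT^{-m},\qquad[W,P]=0 .
$$

Explicitly, $W=\mathcal U^\dagger F_\lambda(k_0+\lambda v_0)\,\mathcal U-F_0(k_0)$. Here $k_0$ and $v_0$ are the local terms of $K$ and $V$, and $F_\lambda$ is the filter of $K(\lambda)$. The operator $W/\lambda$ is bounded and quasi-local, uniformly in $L$ and $\lambda$. The same holds for $(\mathcal U^\dagger O\mathcal U-O)/\lambda$ with $O$ local. These facts require only the gap and finite-range interactions.

Define

$$
\bar W=\frac13\sum_{m=0}^2T^mWT^{-m}-e ,
$$

with the constant $e$ chosen so that $\langle\Omega_0,\bar W\Omega_0\rangle=0$. By translation symmetry, the expectation value then vanishes in all three crystals. By (P1) and quasi-locality, the off-diagonal elements are $O(\lambda L^{-6})$. Since $\bar W$ commutes with $P$, it follows that $\|\bar W\Omega_i\|=O(\lambda L^{-6})$.

By (P3), Lemma 2 now applies to $\bar W$ on a fixed interval, with $\eta=C|\lambda|$. Together with (17), this gives

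$$
(1-C|\lambda|)K-C|\lambda|L^{-5}\ \le\ \mathcal U^\dagger K(\lambda)\,\mathcal U-eL\ \le\ (1+C|\lambda|)K+C|\lambda|L^{-5}.
$$

By the min–max principle, three levels lie within $O(L^{-5})$ of $eL$. If $|\lambda|\le\lambda_0$, with $\lambda_0$ small and independent of $L$, all other levels are at least $3\gamma_0/4$ higher. The gap depends continuously on $\lambda$, so it cannot reach $\gamma_0/2$ in this range. The supposition above thus holds throughout, which proves statement 1 of Theorem 2.

The projector onto the three levels is continuous in $\lambda$ and commutes with $N$. The particle number therefore stays equal to $L/3$, which proves statement 2.

Finally, the states $\mathcal U\Omega_i$ are translates of one another, and their local expectation values differ from those of $\Omega_i$ by $O(\lambda)$. Consider the order parameter

$$
\mathcal O=\frac1L\sum_me^{2\pi im/3}\mathcal J_m .
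$$

In each $\mathcal U\Omega_i$, its mean has the same modulus, $j/\sqrt3+O(\lambda)$. Its variance is $O(1/L)$, because $\mathcal U^\dagger\mathcal J_m\mathcal U$ is quasi-local and $\Omega_i$ is a product state. The three states are asymptotically orthonormal. Every normalized state in their span therefore satisfies

$$
\langle\mathcal O^\dagger\mathcal O\rangle=\frac{j^2}3+O(\lambda)+o(1)\qquad(L\to\infty).
$$

This proves statement 3. Small changes of $J_H$, $\phi_H$ and $J_\perp$ are perturbations of the allowed form, so the phase occupies an open region.

## VI. Summary

We have proved that the Haldane ladder has a vortex-lattice phase for hardcore bosons. It has period three and filling $1/12$, and it is a gapped Mott insulator with current and density order. At one point of the phase, its wave function and order parameters are known exactly and are the same for every repulsion.

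We have not estimated $\mu_0$ or $\lambda_0$. We expect the phase to be narrow, because vortices two cells apart overlap only on sites of weight $0.019$. For soft-core bosons without a cutoff we have proved only Theorem 1. The period-two lattice is obtained exactly only when the edge sites are noninteracting. A proof of that phase for uniform repulsion, and of the incommensurate supersolid reported in Ref. [5], remains open.

## References

1. F. D. M. Haldane, Phys. Rev. Lett. **61**, 2015 (1988).
2. G. Jotzu *et al.*, Nature **515**, 237 (2014).
3. M. Atala *et al.*, Nat. Phys. **10**, 588 (2014).
4. E. Orignac and T. Giamarchi, Phys. Rev. B **64**, 144515 (2001).
5. S. Greschner and F. Heidrich-Meisner, Phys. Rev. A **97**, 033619 (2018); arXiv:1710.08109.
6. S. Greschner *et al.*, Phys. Rev. Lett. **115**, 190402 (2015); Phys. Rev. A **94**, 063628 (2016).
7. M. Piraud *et al.*, Phys. Rev. B **91**, 140406 (2015).
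8. C.-M. Halati and T. Giamarchi, arXiv:2405.19030.
9. L. Barbiero, J. Cabedo, M. Lewenstein, L. Tarruell, and A. Celi, arXiv:2212.06112.
10. J. Schulenburg, A. Honecker, J. Schnack, J. Richter, and H.-J. Schmidt, Phys. Rev. Lett. **88**, 167207 (2002).
11. S. D. Huber and E. Altman, Phys. Rev. B **82**, 184502 (2010); J. Motruk and A. Mielke, J. Phys. A **45**, 225206 (2012).
12. S. Takayoshi, H. Katsura, N. Watanabe, and H. Aoki, Phys. Rev. A **88**, 063613 (2013).
13. G. Zhu, J. Koch, and I. Martin, arXiv:1411.0043.
14. S. Bravyi, M. B. Hastings, and S. Michalakis, J. Math. Phys. **51**, 093512 (2010); S. Michalakis and J. P. Zwolak, Commun. Math. Phys. **322**, 277 (2013).
15. B. Nachtergaele, R. Sims, and A. Young, arXiv:2010.15337.
16. H. Katsura, N. Kawashima, S. Morita, A. Tanaka, and H. Tasaki, arXiv:2102.10977.
17. B. Nachtergaele, Commun. Math. Phys. **175**, 565 (1996).
18. S. Bachmann, S. Michalakis, B. Nachtergaele, and R. Sims, Commun. Math. Phys. **309**, 835 (2012); B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. **60**, 061101 (2019).
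19. S. Bachmann, A. Bols, W. De Roeck, and M. Fraas, Commun. Math. Phys. **375**, 1249 (2020).
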